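\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator*{\CT}{CT}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The basis of the constant term algebra]{The constant term algebra of type $A$:\\ a short proof of the basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin, Zhang, Zhou and Zhong proved that the constant term algebra of type $A$ has a basis indexed by forests. We give a short, self-contained proof that needs neither their quadratic relations nor their rewriting of forests. The idea is that the constant term operators commute with the derivations $x_i\,\partial/\partial x_i$, so that a product of them is determined by its values on finitely many functions with simple poles. The proof also expands every such product explicitly in the basis, with coefficients $0$ and $\pm1$.
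\end{abstract}
\maketitle

\section{Introduction}

We first recall where the constant term algebra of type $A$ comes from. We then describe our proof of its basis theorem and the earlier ideas on which it draws.

In 1962, Dyson \cite{Dyson} conjectured that the constant term of $\prod_{i\ne j}(1-x_i/x_j)^{a_i}$ is a multinomial coefficient. Partial fractions have been a standard tool for such problems: they underlie Good's proof \cite{Good} of this identity and Gessel and Xin's proof \cite{GX} of its $q$-analogue. Constant terms also count lattice points. Beck and Pixton \cite{BP} computed Ehrhart polynomials of Birkhoff polytopes in this way; see \cite{JXZZ} for recent work. An analysis of Beck and Pixton's computation led Xin, Zhang, Zhou and Zhong \cite{XZZZ} to the following algebra.

Let $\A_n$ consist of the rational functions
\[
F=\frac{P(x_1,\dots,x_n)}{\prod_{1\le i<j\le n}(1-x_j/x_i)^{q_{ij}}},
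\]
where the $q_{ij}$ are nonnegative integers and $P$ is a Laurent polynomial over $\C$, homogeneous of degree $0$. The partial fraction decomposition (PFD) of $F$ in $x_i$ has the form
\[
F=Q(x_i)+\sum_{j\ne i}\frac{A_j(x_i)}{(1-x_i/x_j)^{m_j}},
\]
with $Q$ a Laurent polynomial in $x_i$ and $A_j$ a polynomial in $x_i$ of degree less than $m_j$. Put
\begin{equation}\label{e-def}
[i,j]F=\CT_{x_i=x_j}F=A_j(0).
\end{equation}
The \emph{constant term algebra} $\Xi$ is the unital algebra of operators on $\A_n$ generated by the $[i,j]$ with $i\neq j$. The main result of \cite{XZZZ}, Theorem 3.22 there and Theorem~\ref{thm-main} below, gives a basis of $\Xi$ indexed by forests.

The only earlier proof that we know is the original one, and most of it is devoted to spanning. It derives three quadratic relations (the Commutativity Rule, the Exchange Rule and the V-Formula) by calculations with slack variables, adds a longer exchange relation and a special relation in top degree, and then straightens forests in two stages. We replace all of this by the identity
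\[
y\frac{d}{dy}\,\frac1{(1-y)^k}=k\Big(\frac1{(1-y)^{k+1}}-\frac1{(1-y)^k}\Big),
\]
used twice. First, the right side vanishes at $y=0$, and so a product of constant term operators kills derivatives in the variables that it eliminates. Second, modulo derivatives the identity makes every pole simple. Hence two operators need only be compared on functions with simple poles, where $[i,j]$ just contracts an edge of a forest. Linear independence then follows from a single evaluation.

Lowering the order of a pole modulo derivatives is Hermite's reduction \cite{Hermite}, and our use of it one variable at a time is modeled on Arnol'd's treatment of the braid arrangement \cite{Arnold}. For general hyperplane arrangements, Brion and Vergne \cite{BV} split rational functions into derivatives and simple fractions, and Szenes \cite{Szenes} constructed dual bases of iterated residues; see \cite{DP} for toric arrangements. These results suggested our approach, since $[i,j]F$ is the residue of $-F\,dx_i/x_i$ at $x_i=x_j$. Residues indexed by forests also occur in \cite[Section 4]{BDHK} and \cite[Appendix A]{LZ}. From \cite{XZZZ} we keep the test functions $\epsilon(D)$, the arguments for Lemmas~\ref{lem-contract} and~\ref{lem-dual} (Lemmas 3.12 and 3.17 there), and the device of detecting roots with a Laurent monomial. Everything that we need is proved below from the PFD in one variable.

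Section 2 sets up the notation and evaluates the operators on functions with simple poles. Section 3 proves the basis theorem, and Section 4 records some consequences.

\section{Notation and basic facts}

This section puts the definition \eqref{e-def} in a convenient form and introduces the forests.

Let $N=\{1,\dots,n\}$ and
\[
e_{ij}=\frac1{1-x_i/x_j},\qquad\text{so that}\qquad e_{ji}=1-e_{ij}.
\]
For nonempty $V\subseteq N$, let $\A_V$ be the $\C$-algebra generated by the $x_i/x_j$ and $e_{ij}$ with distinct $i,j\in V$. Thus $\A_N=\A_n$, and $\A_V=\C$ when $|V|=1$.

Let $i\in V$, $W=V\setminus\{i\}$ and $r\in W$. The PFD of $F\in\A_V$ in $x_i$ is a finite sum
\begin{equation}\label{e-pfd}
F=\sum_{k\in\Z}a_k\,(x_i/x_r)^k+\sum_{j\in W}\sum_{k\ge1}a_{jk}\,e_{ij}^k,\qquad a_k,a_{jk}\in\A_W.
\end{equation}
The coefficients do lie in $\A_W$: as a function of $x_i/x_r$, $F$ has its finite poles among $0$ and the $x_j/x_r$, and the differences of these points are units of $\A_W$. Since $e_{ij}=1$ at $x_i=0$, definition \eqref{e-def} becomes
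\begin{equation}\label{e-sum}
[i,j]F=\sum_{k\ge1}a_{jk}.
\end{equation}
So $[i,j]$ is linear over the functions free of $x_i$. It maps $\A_V$ into $\A_{V\setminus\{i\}}$ if $i,j\in V$. Otherwise it kills $\A_V$, because there is no pole at $x_i=x_j$.

A \emph{monomial operator} is a product of generators $[i,j]$. For nonempty $R\subseteq N$, we call it an \emph{$R$-operator} if it has $n-|R|$ factors and is an $\A_R$-linear map from $\A_n$ into $\A_R$. We call $R$ \emph{admissible} if $|R|\ge2$ or $R=\{1\}$.

\begin{lem}\label{lem-R}
A nonzero monomial operator $L=[i_s,j_s]\cdots[i_1,j_1]$ is an $R$-operator for $R=N\setminus\{i_1,\dots,i_s\}$. If $|R|=1$, it is also a $\{1\}$-operator.
\end{lem}
\begin{proof}
Apply the factors one at a time. Since $L\ne0$, each factor involves two variables not yet eliminated, and it eliminates the first. So $i_1,\dots,i_s$ are distinct, $R$ is nonempty, and $L\A_n\subseteq\A_R$. Every factor is $\A_R$-linear. If $|R|=1$, then $\A_R=\C=\A_{\{1\}}$.
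\end{proof}

All our forests are rooted and have vertex set $N$. An edge $i\to j$ points from a child $i$ to its parent $j$, and an isolated vertex is a root. For a forest $D$, put
\[
\epsilon(D)=\prod_{i\to j\text{ in }D}e_{ij}.
\]
If $i$ and $j$ are adjacent in $D$, let $D/ij$ be the forest obtained by deleting the edge between them and reattaching to $j$ all other edges at $i$. This leaves $i$ isolated.

\begin{lem}\label{lem-contract}
For a forest $D$ and a Laurent monomial $P$ of degree $0$,
\[
[i,j]\big(P\epsilon(D)\big)=
\begin{cases}
P|_{x_i=x_j}\,\epsilon(D/ij)&\text{if $i\to j$ is an edge of $D$,}\\
-P|_{x_i=x_j}\,\epsilon(D/ij)&\text{if $j\to i$ is an edge of $D$,}\\
0&\text{otherwise.}
\end{cases}
\]
Hence a monomial operator $L$ with $s$ factors kills $P\epsilon(D)$ if $D$ has fewer than $s$ edges. If $D$ has exactly $s$ edges, then $L(P\epsilon(D))$ is zero or a signed Laurent monomial, and $L\epsilon(D)\in\{0,\pm1\}$.
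\end{lem}
\begin{proof}
If $G$ has no pole at $x_i=x_j$, then $[i,j]G=0$ and $[i,j](Ge_{ij})=G|_{x_i=x_j}$ by \eqref{e-sum}. With $e_{ji}=1-e_{ij}$, this gives the formula. The rest follows by iteration, since each step removes one edge.
\end{proof}

Let $\D_R$ be the set of forests with root set $R$ in which every edge $i\to j$ has $j\in R$ or $j<i$. With the children of each vertex drawn in increasing order, these are the \emph{augmented nearly increasing forests} of \cite{XZZZ}, and $\D_{\{1\}}$ consists of the \emph{augmented increasing trees}.

A \emph{realization} $L(D)$ of $D\in\D_R$ is a product of the $[i,j]$ over the edges $i\to j$ of $D$, in any order with the following property. Reading from left to right, the edge leaving a vertex precedes the edges entering it, and the latter occur in increasing order of the children. One may read $D$ level by level, as in \cite{XZZZ}, or simply list the factors $[i,j]$ by increasing $i$. We fix any realization of each $D$; the choice will turn out not to matter. The proposed basis is the union of the sets
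\[
B^s=\{L(D): D\in\D_R,\ R\text{ admissible},\ |R|=n-s\},\qquad 0\le s\le n-1.
\]

\begin{lem}\label{lem-dual}
For $D,D'\in\D_R$ and any realization of $D$, we have $L(D)\epsilon(D')=\delta_{D,D'}$. In particular $L(D)$ is nonzero, and so is an $R$-operator.
\end{lem}
\begin{proof}
We use induction on the number of edges, the case of no edges being trivial. Let $[u,v]$ be the rightmost factor of $L(D)$. Then $u$ is a leaf of $D$ and the largest child of $v$, and the other factors realize $D/uv\in\D_{R\cup\{u\}}$.

We have $u\notin R$, and $v\in R$ or $v<u$, so $v\to u$ is not an edge of $D'$. If $u\to v$ is not one either, then $D'\ne D$ and $[u,v]\epsilon(D')=0$. Otherwise $[u,v]\epsilon(D')=\epsilon(D'/uv)$. The children of $u$ in $D'$ exceed $u$, so $D'/uv\in\D_{R\cup\{u\}}$. They become children of $v$, whereas all children of $v$ in $D/uv$ are less than $u$. Thus $D'/uv=D/uv$ forces $u$ to be a leaf of $D'$, and is therefore equivalent to $D'=D$. The induction hypothesis finishes the proof.
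\end{proof}

\section{The structure of $\Xi$}

In this section we prove one commutation rule, deduce that the sets $B^s$ span $\Xi$, and check that their elements are linearly independent.

\subsection{The rule for derivatives}

Let $\theta_l=x_l\,\partial/\partial x_l$ for $l\in N$. Differentiation gives
\begin{equation}\label{e-theta}
\theta_l\,(x_i/x_r)^k=(\delta_{li}-\delta_{lr})\,k\,(x_i/x_r)^k,
\qquad
\theta_l\,e_{ij}^k=(\delta_{li}-\delta_{lj})\,k\,\big(e_{ij}^{k+1}-e_{ij}^k\big).
\end{equation}
In particular, $\theta_l$ preserves every $\A_V$.

\begin{lem}\label{lem-theta}
Every $\theta_l$ commutes with every element of $\Xi$.
\end{lem}
\begin{proof}
It suffices to treat a generator $[i,j]$ acting on one term $ab$ of \eqref{e-pfd}, where $a$ is free of $x_i$ and $b$ is a power of $x_i/x_r$ or of some $e_{ij'}$. By \eqref{e-sum}, $[i,j]b$ is $0$ or $1$. By \eqref{e-sum} and \eqref{e-theta}, $[i,j]\theta_lb=0$. Therefore
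\[
[i,j]\,\theta_l(ab)=(\theta_la)\,[i,j]b=\theta_l\,[i,j](ab).\qedhere
\]
\end{proof}

\subsection{The spanning elements of $\Xi$}

We now use \eqref{e-theta} again, this time to remove multiple poles.

\begin{lem}\label{lem-reduce}
Let $\emptyset\ne R\subseteq V\subseteq N$. Every element of $\A_V$ is a sum of terms of the two forms
\[
\theta_iG\quad(i\in V\setminus R,\ G\in\A_V)
\qquad\text{and}\qquad
a\prod_{i\in V\setminus R}f_i\quad(a\in\A_R),
\]
where each $f_i$ is either $1$ or $e_{ij}$ for some $j\in V$ with $j\in R$ or $j<i$.
\end{lem}
\begin{proof}
We use induction on $|V|$, the case $V=R$ being trivial. Let $m=\max(V\setminus R)$ and $W=V\setminus\{m\}$, and take the PFD \eqref{e-pfd} in $x_m$. The map $\theta_m$ is $\A_W$-linear. Modulo $\theta_m\A_V$, \eqref{e-theta} gives $(x_m/x_r)^k\equiv0$ for $k\ne0$ and $e_{mj}^k\equiv e_{mj}$ for $k\ge1$. So we need only treat $f_mF$, where $F\in\A_W$ and $f_m$ is $1$ or $e_{mj}$ with $j\in W$. Each such $j$ lies in $R$ or is less than $m$.

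Expand $F$ by the induction hypothesis. Multiplication by $f_m$ takes terms of the second form for $W$ to terms of the second form for $V$. For a term $\theta_iG$ with $i\in W\setminus R$ and $G\in\A_W$, we have
\[
f_m\,\theta_iG=
\begin{cases}
(\theta_i+\theta_m)(f_mG)&\text{if } f_m=e_{mi},\\
\theta_i(f_mG)&\text{otherwise,}
\end{cases}
\]
because $(\theta_i+\theta_m)e_{mi}=0$ and $\theta_mG=0$.
\end{proof}

\begin{prop}\label{prop-expand}
Every $R$-operator $L$ satisfies
\begin{equation}\label{e-expand}
L=\sum_{D\in\D_R}\big(L\epsilon(D)\big)\,L(D),
\end{equation}
and the coefficients $L\epsilon(D)$ lie in $\{0,\pm1\}$.
\end{prop}
\begin{proof}
The coefficients lie in $\{0,\pm1\}$ by Lemma~\ref{lem-contract}. So the difference $M$ of the two sides belongs to $\Xi$ and is an $\A_R$-linear map into $\A_R$. We check that $M$ kills the terms in Lemma~\ref{lem-reduce} for $V=N$.

If $i\notin R$, then $M\theta_iG=\theta_iMG=0$ by Lemma~\ref{lem-theta}, since $MG$ is free of $x_i$. A product $\prod_{i\notin R}f_i$ equals $\epsilon(D')$ for a forest $D'$. If some $f_i$ is $1$, then $D'$ has fewer than $n-|R|$ edges, and $M\epsilon(D')=0$ by Lemma~\ref{lem-contract}. Otherwise $D'\in\D_R$, and $M\epsilon(D')=0$ by Lemma~\ref{lem-dual}.
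\end{proof}

If $L$ is a second realization of some $D\in\D_R$, then \eqref{e-expand} and Lemma~\ref{lem-dual} give $L=L(D)$. So the choice of realization does not matter, as promised.

\subsection{The basis of $\Xi$}

We can now prove the theorem of Xin, Zhang, Zhou and Zhong.

\begin{thm}\label{thm-main}
The operators $L(D)$, for $R$ admissible and $D\in\D_R$, are linearly independent and span $\Xi$. That is, $\bigcup_{s=0}^{n-1}B^s$ is a basis of $\Xi$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem-R}, every nonzero monomial operator is an $R$-operator for some admissible $R$. So Proposition~\ref{prop-expand} gives spanning.

Suppose that $\sum_{D'}c_{D'}L(D')=0$ is a nontrivial relation among these operators. Choose $D$ with $c_D\ne0$ whose root set $R$ is as large as possible, and apply the relation to $P\epsilon(D)$, where
\[
P=\prod_{r\in R}\frac{x_r}{x_{\min R}}\in\A_R.
\]
By $\A_R$-linearity and Lemma~\ref{lem-dual}, the forests in $\D_R$ contribute $c_DP$ in total.

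Any other forest $D'$ with $c_{D'}\ne0$ has an admissible root set $R'\ne R$ with $|R'|\le|R|$. This forces $R\not\subseteq R'$. It also forces $|R|\ge2$, as there is only one admissible singleton. So $P$ involves every $x_r$ with $r\in R$, and $P\notin\A_{R'}$. But by Lemma~\ref{lem-contract}, $L(D')(P\epsilon(D))$ is zero or a signed Laurent monomial in $\A_{R'}$. Comparing coefficients of $P$ gives $c_D=0$, a contradiction.
\end{proof}

\section{Concluding remark}

Formula \eqref{e-expand} preserves the number of factors. Hence $B^s$ is a basis of the span $\Xi^s$ of the monomial operators with $s$ factors, and $\Xi=\bigoplus_{s=0}^{n-1}\Xi^s$. In a forest of $\D_R$, the $k$th smallest vertex outside $R$ has $|R|+k-1$ possible parents. Therefore
\[
\dim\Xi^s=\binom ns\frac{(n-1)!}{(n-s-1)!}\quad(0\le s\le n-2),
\qquad \dim\Xi^{n-1}=(n-1)!.
\]

The relations on which the original proof rests can be read off from \eqref{e-expand}. For example, let $i<j$ and $k\in R=N\setminus\{i,j\}$. Evaluating on the $\epsilon(D)$ with $D\in\D_R$ gives
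\[
[j,k][i,j]=-[i,k][j,i]\qquad\text{and}\qquad [j,k][i,k]=[i,k][j,k]+[i,k][j,i],
\]
which are the Exchange Rule and the V-Formula.

Finally, $\C$ may be replaced by any field $\mathbb F$. The only step that divides by an integer is Lemma~\ref{lem-reduce}, and it is used only to prove \eqref{e-expand}. The PFD \eqref{e-pfd} holds in the ring generated over $\Z$ by the $x_i/x_j$ and $e_{ij}$. So the operators $[i,j]$ preserve this ring and commute with its natural map to $\A_n$ over $\mathbb F$, whose image spans that space. Since \eqref{e-expand} has integer coefficients, it holds over $\mathbb F$, and so does Theorem~\ref{thm-main}.

\end{document}
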